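# A short proof of the structure theorem for flow semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Horváth, Nehaniv and Podoski on the maximal subgroups and the complexity of flow semigroups. All the statements about groups are proved from first principles, including Wilson's theorem on graph puzzles, which the original proof quotes. An appendix, not needed for the proof, determines the complexity exactly for all 2-edge-connected graphs.

## 1. Introduction

Graphs and digraphs are finite and have no loops or multiple edges. A graph is regarded as a symmetric digraph. Maps act on the right.

The *collapsing* $e_{uv}$ sends $u$ to $v$ and fixes all other vertices. The *flow semigroup* $S_D$ of a digraph $D$ on $V$ is generated by the $e_{uv}$ with $uv$ an edge. Let $H\subset V$ have $k$ elements, $0<k<|V|$, and put $X=V\setminus H$. The *defect $k$ group* $G_k$ with defect set $H$ consists of the permutations of $X$ induced by those $s\in S_D$ with $Vs=Xs=X$.

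A single edge counts as 2-connected, and a *block* is a maximal 2-connected subgraph. For $k\ge2$, a *$k$-subgraph* is a connected subgraph with more than $k$ vertices whose own defect $k$ group is the full symmetric group. The *theta graph* $\theta(p,q,r)$ consists of two vertices joined by three internally disjoint paths with $p$, $q$ and $r$ inner vertices. The *exceptional graph* is $\theta_0=\theta(2,2,1)$. We write $\#S$ for the Krohn–Rhodes complexity of $S$.

**Theorem 1** ([HNP, Theorem 1], with its numbering). *Let $D$ be a digraph, and let $\Gamma$ be a connected graph with $n\ge2$ vertices.*

- **(1)** *Every maximal subgroup of $S_D$ is isomorphic to a direct product of maximal subgroups of the $S_{D_i}$, where the $D_i$ are the strong components. One-vertex components contribute trivial factors.*
- **(2)** *If $D$ is strongly connected, then $G_k$ is independent of the defect set, up to isomorphism of permutation groups.*
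- **(2ʳ)** *If $D$ is strongly connected, then $S_D$ is the flow semigroup of its underlying graph.*
- **(3)** *$G_1(\Gamma)$ is the direct product of the defect 1 groups of the blocks of $\Gamma$.*
- **(4)** *Let $\Gamma$ be 2-connected. If $\Gamma$ is a cycle, then $G_1=Z_{n-1}$. If $\Gamma=\theta_0$, then $G_1=PGL_2(5)\cong \mathrm{Sym}(5)$, acting sharply 3-transitively on six points. Otherwise $G_1=\mathrm{Alt}(n-1)$ if $\Gamma$ is bipartite, and $G_1=\mathrm{Sym}(n-1)$ if it is not.*
- **(4ᶜ)** *If $\Gamma$ is 2-connected, then $\#S_\Gamma=n-2$.*
- **(4ᶜᶜ)** *If $\Gamma$ is 2-edge-connected, then $n-3\le\#S_\Gamma\le n-2$.*
- **(5)** *Let $2\le k<n$. If $\Gamma$ is a cycle, then $G_k=Z_{n-k}$. Otherwise let $\Gamma_1,\dots,\Gamma_m$ be the maximal $k$-subgraphs, with $n_1,\dots,n_m$ vertices. Then, as permutation groups,*
$$G_k(\Gamma)\cong\prod_i G_k(\Gamma_i)=\prod_i\mathrm{Sym}(n_i-k).$$

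### Previous proofs

The paper [HNP] takes (1), (2) and (2ʳ) from Rhodes [R]. It quotes (4) from Wilson [W], whose proof is described in [ADK] as "quite involved". Most of its work goes into (5). This takes twelve lemmas and corollaries, chiefly on how $k$-subgraphs grow and intersect, followed by an induction over a tree of $k$-subgraphs.

The literature on pebble motion gives another route to (5). Kornhauser, Miller and Spirakis [KMS] found the isthmus criterion (Lemma 3 below) and the decomposition along isthmuses. Nakamigawa and Sakuma [NS] derive the full classification of reachable positions by building an isthmus tree, assuming the theorems of [W] and [KMS].

### What is new

The proof below assumes none of these results. It has three simplifications.

- **Part (5) takes two lemmas.** When the empty vertices form a connected set and there is no isthmus, all pebbles next to that set can be exchanged. Moving the set through the graph finishes the argument. No ears, trees of subgraphs or separate proof of transitivity are needed.
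- **Part (4) is proved in about a page.** We keep Wilson's plan of theta subgraphs and multiple transitivity. One six-letter identity supplies the 3-cycles in every theta graph where they are not immediate.
- **Part (4ᶜ) has no cases.** It uses the Rhodes–Tilson bound, as in [HNP], but needs only that $G_1$ is transitive.

Beyond textbook facts, the only inputs are the general results (C1) and (C2) on complexity in Section 5. The original proof also relies on these.

## 2. Pebbles: parts (1), (2), (2ʳ) and cycles

For $X\subseteq V$, consider the words in the generators, including the empty word, that map $X$ into $X$. Their restrictions to $X$ form a monoid $M(X)$. Let $G(X)$ be the group of permutations in $M(X)$.

If $\varepsilon\in S_D$ is an idempotent with image $X$, restriction is an isomorphism $\varepsilon S_D\varepsilon\to M(X)$, with inverse $s|_X\mapsto\varepsilon s$. So $G(X)$ is both the maximal subgroup at $\varepsilon$ and the defect group on $X$. If $D$ is strongly connected and $\emptyset\ne X\ne V$, such an $\varepsilon$ exists: collapse each vertex outside $X$ onto an out-neighbour nearer to $X$, taking the farthest vertices first.

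Put a pebble on each vertex of $X$, and call the empty vertices *holes*. A word that permutes $X$ never merges two pebbles. So each of its letters either moves no pebble or *slides* one along an edge into a hole. Thus $G(X)$ consists of the permutations obtained by sequences of slides that begin and end with $X$ occupied.

**Proof of (1).** A pebble that leaves a strong component can never return. A power of a word that permutes $X$ returns every pebble, so no pebble leaves its component. Slides in different components are independent, so
$$G(X)=\prod_iG_{D_i}(X\cap V(D_i)).$$
If $X\cap V(D_i)$ is a nonempty proper subset of $V(D_i)$, the factor is a maximal subgroup of $S_{D_i}$. Otherwise it is trivial, as is the maximal subgroup at a constant map. ∎

**Proof of (2ʳ)** (Nehaniv and Rhodes [R]). Each edge $b\to a$ lies on a directed cycle $a\to v_1\to\dots\to v_l=b\to a$. The word
$$w=e_{ba}\,e_{v_{l-1}v_l}\cdots e_{v_1v_2}\,e_{av_1}$$
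acts on $V-a$ as the cycle $(v_1\dots v_l)$, and $aw=bw$. Hence $w^l=e_{ab}$. ∎

From now on we work in a connected graph, so slides are reversible. If all the holes lie in a connected subgraph, we may slide within it and leave the other pebbles fixed.

**Proof of (2).** Interchanging two adjacent vertices changes the set of holes by a slide or not at all. These transpositions generate $\mathrm{Sym}(V)$. Therefore *the holes can be moved to any set of the same size*, and such a motion conjugates one defect group onto the other. ∎

**Cycles, in (4) and (5).** Slides preserve the cyclic order of the pebbles, so $G_k\le Z_{n-k}$. Place the pebbles consecutively. Advance each by one step, front pebble first, and then run the front pebble on through the holes to the vacated rear place. This is a cyclic shift, so $G_k=Z_{n-k}$. ∎

## 3. Isthmuses: parts (3) and (5)

A path $P=x_1\dots x_k$ is a *$k$-isthmus* if the remaining vertices split into nonempty sets $L$ and $R$ such that every edge not in $P$ lies within $L+x_1$ or within $R+x_k$. Thus a 1-isthmus is a cut vertex. Let $\Gamma_L$ and $\Gamma_R$ be the connected graphs induced on $L\cup P$ and $P\cup R$.

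**Lemma 2.** *With the holes on a $k$-isthmus $P$, we have $G_k(\Gamma)=G_k(\Gamma_L)\times G_k(\Gamma_R)$, acting on $L\sqcup R$.*

*Proof.* Colour the pebbles on $L$ red and those on $R$ blue. We claim that red pebbles stay in $\Gamma_L$, blue ones stay in $\Gamma_R$, and on $P$ the red precede the blue. Up to symmetry, the first violation would be a red pebble sliding from $x_k$ into $R$. But when a red pebble is on $x_k$, no blue pebble is on $P$, so $R$ is full. This proves the claim.

Ignoring either colour therefore turns a motion in $\Gamma$ into a motion in $\Gamma_L$ or $\Gamma_R$. This gives one inclusion, and the other is clear. ∎

**Lemma 3.** *Let $2\le k<n$. If $\Gamma$ is not a cycle and has no $k$-isthmus, then $G_k=\mathrm{Sym}(n-k)$.*

*Proof.* Call two pebbles *equivalent* if they are equal, or if some motion exchanges them and returns all other pebbles to their places. This does not depend on the position reached so far: we can go to another position, make the exchange there, and retrace our steps. It is an equivalence relation, since $(\alpha\,\gamma)=(\alpha\,\beta)(\beta\,\gamma)(\alpha\,\beta)$. We must show that there is only one class. Let $H$ denote the current set of holes.

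**(a)** *Two pebbles next to a hole $x$ are equivalent if $x$ also has an empty neighbour $y$.*

Move the first pebble to $y$, the second to the place of the first, and the first to the place of the second.

**(b)** *If $H$ lies on an induced cycle $C$, all pebbles on $C$ are equivalent.*

Since $\Gamma\ne C$, some $x\in C$ has a neighbour outside $C$, carrying a pebble $\gamma$. By Section 2 we can slide within $C$ until $x$ and one of its neighbours on $C$ are empty, while the other carries any prescribed pebble of $C$. That pebble is equivalent to $\gamma$ by (a).

**(c)** *If $H$ is connected and two pebbles next to it are inequivalent, then $H$ and their two vertices induce a path with these pebbles at its ends.*

Slide within this induced subgraph, which holds just two pebbles. If it has a vertex of degree at least 3, we can move both pebbles next to that vertex and apply (a). If it is a cycle, we can apply (b). So it is a path, and $H$ is a subpath next to both pebbles.

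**(d)** *If $H$ is connected, all pebbles next to it are equivalent.*

Otherwise each of these pebbles is inequivalent to another of them. By (c), $H$ induces a path $x_1\dots x_k$, each such pebble has just one neighbour in $H$, namely $x_1$ or $x_k$, and both ends occur. By (a), the pebbles next to any one end are equivalent.

Since $H$ is not an isthmus, some path in $\Gamma-H$ joins a neighbour of $x_1$ to a neighbour of $x_k$. A shortest such path forms an induced cycle with $H$. By (b), the classes at the two ends coincide, a contradiction.

**Conclusion.** Start with $H$ connected. Let $v$ be an occupied neighbour of $H$, and let $w\ne v$ be a leaf of a spanning tree of $H+v$. Move the pebble from $v$ through $H$ to $w$. The new set of holes $H+v-w$ is connected, and the moved pebble is next to the holes both before and after. So the class given by (d) is unchanged.

By repeatedly choosing $v$ on a shortest path from $H$ to a given pebble, we bring the holes next to that pebble. Hence every pebble belongs to this class. ∎

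**Proof of (3) and (5).** Cycles were treated in Section 2. Call a subgraph a *piece* if it is 2-connected (for $k=1$) or a $k$-subgraph (for $k\ge2$). We show by induction on $n$ that $G_k(\Gamma)$ is the product of the groups of the maximal pieces.

If there is no $k$-isthmus, then $\Gamma$ is itself a piece, by definition for $k=1$ and by Lemma 3 for $k\ge2$.

Otherwise take a $k$-isthmus $P$. A connected subgraph meeting both $L$ and $R$ contains $P$ as a $k$-isthmus. It is therefore not a piece: for $k=1$ it has a cut vertex, and for $k\ge2$ its group is intransitive by Lemma 2. Since pieces have more than $k$ vertices, each lies in exactly one of $\Gamma_L$ and $\Gamma_R$. So the maximal pieces of $\Gamma$ are those of $\Gamma_L$ together with those of $\Gamma_R$. For $k\ge2$ both sides have a leaf, so neither is a cycle. Lemma 2 and induction finish the proof. ∎

## 4. One hole: part (4)

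The case of a single edge is trivial. Let $\Gamma$ be 2-connected, with $n\ge3$, and not a cycle. Moving the hole once around a cycle through it permutes the other vertices of that cycle cyclically. Call this permutation a *rotation*.

An *ear* of a subgraph is a path that meets it in exactly its two distinct ends and has no edge in it. We use the standard fact that any proper subgraph of $\Gamma$ with at least two vertices has an ear. Thus $\Gamma$ is built from a cycle by adding ears, and the first ear produces a theta graph.

**Lemma 4.** *$G_1(\Gamma)$ is 2-transitive.*

*Proof.* By choosing the starting cycle within that theta graph, we may assume that the first ear has inner vertices. The group of a cycle is transitive, and adding an edge can only enlarge the group. So it suffices to start from a stage $\Gamma'$ whose group $G'$ is transitive, add an ear $a\,w_1\dots w_j\,b$ with $j\ge1$, and show that the new group is 2-transitive.

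Put the hole at $b$, and let $X=V(\Gamma')-b$. Close the ear to a cycle by a shortest path in $\Gamma'$. This path is induced and $\Gamma'$ contains a cycle, so the path misses some $o\in X$. The rotation $g$ fixes $o$ and sends $a\mapsto w_1\mapsto\dots\mapsto w_j$. In particular, the new group is transitive.

For $0\le i<j$, the group $g^{-i}G'g^i$ is transitive on $Xg^i$ and fixes everything else. The sets $Xg^i$ all contain $o$, all avoid $w_j$, and together cover $X\cup\{w_1,\dots,w_{j-1}\}$. So the stabilizer of $w_j$ is transitive on the remaining points. ∎

**Lemma 5.** *$G_1(\theta_0)=PGL_2(5)$. The group of every other theta graph contains a 3-cycle.*

*Proof.* Let $u,v$ be the branch vertices, with the hole at $u$. Number the inner vertices of the three paths starting from $v$, with $p\ge q\ge r$, and put
$$x=(v\,x_1\dots x_p),\qquad y=(v\,y_1\dots y_q),\qquad z=(v\,z_1\dots z_r).$$
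The rotations are $xy^{-1}$, $yz^{-1}$, $zx^{-1}$ and their inverses. They generate the group $G$, because an immediately retraced step of the hole has no effect. Write
$$g=xy^{-1}=(v\,x_1\dots x_p\,y_q\dots y_1).$$

If $r=0$, then $x,y\in G$. These cycles share just one point, so their commutator is a 3-cycle. If $q=r=1$, then $yz^{-1}$ is a 3-cycle. So let $p\ge q\ge2$ and $r\ge1$. The key identity is
$$t_y:=(xy^{-1})(zx^{-1})(yz^{-1})=(v\,y_1)(x_p\,z_r).$$
Indeed, the four points travel as follows:
$$v\to x_1\to v\to y_1,\qquad y_1\to v\to z_1\to v,$$
$$x_p\to v\to y_q\to v\to z_r,\qquad z_r\to v\to x_p.$$
Every other point moves one step along its own path and back.

By symmetry, $G$ also contains $t_x=(v\,x_1)(y_q\,z_r)$ and $t_z=(v\,z_1)(x_p\,y_q)$. Since $t_xt_yt_x=(x_1\,y_1)(x_p\,y_q)$, it contains
$$w=t_xt_yt_xt_z=(x_1\,y_1)(v\,z_1).$$
This element moves three consecutive points $y_1,v,x_1$ of the cycle $g$, and one fixed point $z_1$ of $g$.

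If $p\ge3$, then $g$ has length at least 6. So the supports of $w$ and $w'=g^{-3}wg^3$ share only $z_1$, and $(ww')^2$ is a 3-cycle.

Only $\theta(2,2,2)$ and $\theta_0$ remain. In $\theta(2,2,2)$, symmetry gives the elements $(y_1\,z_1)(v\,x_1)$ and $(x_1\,z_1)(v\,y_1)$. Conjugating the second by $g$ gives $(x_2\,z_1)(v\,x_1)$, whose product with the first is a 3-cycle.

In $\theta_0$, label $v,x_1,x_2,y_2,y_1,z_1$ by the points $0,1,2,3,4,\infty$ of the projective line over $\mathbb F_5$. The generators $g=(0\,1\,2\,3\,4)$ and $xz^{-1}=(0\,1\,2\,\infty)$ are the maps $t\mapsto t+1$ and $t\mapsto3/(t-2)$. So $G\le PGL_2(5)$. Moreover, $G$ is 2-transitive and has an element of order 4 fixing two points. Hence $|G|\ge6\cdot5\cdot4=|PGL_2(5)|$. ∎

It is classical that $PGL_2(5)$ is sharply 3-transitive and isomorphic to $\mathrm{Sym}(5)$.

**Lemma 6.** *If $\Gamma\ne\theta_0$, then $\Gamma$ contains a theta graph other than $\theta_0$.*

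*Proof.* We may assume that $\Gamma$ contains $\theta_0$, with branch vertices $u,v$, and an ear of it with ends $a,b$.

If $a,b$ lie on one of the two long $u$–$v$ paths, add the ear to the pentagon and to the hexagon through that path. This gives two theta graphs of different sizes.

Otherwise we find a cycle with a chord, which is a theta graph with $r=0$. If $a,b$ lie on the short path, they are adjacent, and the ear and a pentagon suffice. If not, they are inner vertices of different paths, and $a$ is adjacent to a branch vertex, say $u$. Follow the ear from $a$ to $b$, the path of $b$ to $u$, the third path to $v$, and the path of $a$ back to $a$. This cycle has the chord $ua$. ∎

**Proof of (4).** Let $\Gamma\neq\theta_0$. By Lemmas 4–6, $G_1$ is 2-transitive and contains a 3-cycle. It therefore contains the alternating group, by the following classical argument.

Take a maximal set $A$ with $|A|\ge3$ and $\mathrm{Alt}(A)\le G_1$. If some point $b$ lies outside $A$, then 2-transitivity gives a 3-cycle $(a\,b\,c)$ with $a\in A$. If $c\notin A$, conjugating $(a\,a'\,a'')\in\mathrm{Alt}(A)$ by it gives $(b\,a'\,a'')$. Either way, some 3-cycle moves $b$ and two points of $A$. With $\mathrm{Alt}(A)$ it generates $\mathrm{Alt}(A+b)$, a contradiction.

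Finally, a closed walk of the hole of length $\ell$ gives a product of $\ell$ transpositions. So $G_1$ contains an odd permutation exactly when $\Gamma$ is not bipartite. ∎

## 5. Complexity: parts (4ᶜ) and (4ᶜᶜ)

A semigroup is *aperiodic* if its subgroups are trivial. It *divides* $T$ if it is a quotient of a subsemigroup of $T$. The complexity $\#S$ is the least number of group factors in a wreath product of finite groups and finite aperiodic semigroups that $S$ divides.

In a semigroup $T$, write $t\le_{\mathcal L}s$ if $t=s$ or $t\in Ts$. An *$\mathcal L$-chain* is a set of pairwise comparable elements. Let $F_m$ be the monoid of all maps on $m$ points. We use the following general results.

- **(C1)** Complexity is monotone under division and subadditive under wreath products, and $\#F_m=m-1$ [RT1, §3.7; RS, Chapter 4].
- **(C2)** If a finite semigroup $T$ is not aperiodic and is generated by an $\mathcal L$-chain, then the subsemigroup generated by its idempotents has complexity less than $\#T$ [RT1, Lemma 3.5(b)].

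**The upper bound.** This is the standard decomposition that records a missing point. Fix a set $X$ of size $n-1$ and bijections $\varphi_h:X\to V-h$ for $h\in V$. Let the pair $(x,h)$ represent the vertex $x\varphi_h$. Since the image of $e_{uv}$ omits $u$, this generator lifts to
$$(x,h)\longmapsto(x\,\varphi_he_{uv}\varphi_u^{-1},\ u).\tag{$*$}$$
So $S_\Gamma$ divides the wreath product of $F_{n-1}$ with a semigroup of constant maps, which is aperiodic. Hence $\#S_\Gamma\le n-2$.

For the lower bounds, recall from Section 2 that $M(X)$ embeds in $S_\Gamma$ whenever $\emptyset\ne X\subsetneq V$.

**Lemma 7.** *Let $M$ be a semigroup of maps on a set $X$ with $|X|\ge2$. Suppose that $M$ contains a transitive permutation group $G$, and also $S_\Lambda$ for a connected graph $\Lambda$ on $X$. Then $\#M>\#S_\Delta$ for some 2-connected graph $\Delta$ on $X$.*

*Proof.* Let $\Delta$ be the union of the images of $\Lambda$ under $G$. It is connected and vertex-transitive. Every connected graph has a vertex that is not a cut vertex, so $\Delta$ is 2-connected.

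Fix $a\in X$. Let $T$ be generated by $G$ and the $e_{ab}$ with $ab$ an edge of $\Delta$. Since $g^{-1}e_{xy}g=e_{xg,yg}$, we have $S_\Delta\subseteq T\subseteq M$. The generators form an $\mathcal L$-chain, because units lie above everything and $e_{ab}e_{ab'}=e_{ab}$. Since $G\ne1$ and $S_\Delta$ is generated by idempotents, (C2) gives $\#M\ge\#T>\#S_\Delta$. ∎

**Proof of (4ᶜ).** We prove $\#S_\Gamma\ge n-2$ by induction, the case $n=2$ being trivial. For $n\ge3$ and any vertex $h$, the monoid $M(V-h)$ contains the transitive group $G_1$ and the flow semigroup of the connected graph $\Gamma-h$. Lemma 7 and induction give $\#S_\Gamma>n-3$. ∎

**Proof of (4ᶜᶜ).** Cycles are covered by (4ᶜ). Otherwise $n\ge4$. There is no 2-isthmus, since its edge would be a bridge. Choose a set $X$ of $n-2$ vertices containing both ends of an edge. Then $M(X)$ contains a collapsing, and by Lemma 3 it contains $\mathrm{Sym}(X)$. These generate $F_{n-2}$, so $\#S_\Gamma\ge n-3$. ∎

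This completes the proof of Theorem 1.

## Appendix. The exact value in (4ᶜᶜ)

Problems 1 and 2 of [HNP] ask which value occurs in (4ᶜᶜ). To my knowledge the following answer is new.

**Theorem 8.** *Let $\Gamma$ be 2-edge-connected with $n\ge3$ vertices. If $n\ge5$ and every block is a triangle, then $\#S_\Gamma=n-3$. Otherwise $\#S_\Gamma=n-2$.*

In particular, two directed triangles sharing a vertex have a flow semigroup of complexity 2. This refutes Rhodes's conjecture [R, Conjecture 6.51i(1)] that the value is $n-2$ for every strongly connected antisymmetric digraph.

*Proof when all blocks are triangles and $n\ge5$.* By (4ᶜᶜ), only the upper bound is needed. In $(*)$, take $X$ to be $V$ minus a vertex, and let each $\varphi_h$ be induced by slides. Each map $\varphi_he_{uv}\varphi_u^{-1}$ is then singular or belongs to $G=G(X)$. So $\#S_\Gamma\le\#N$, where $N$ consists of $G$ and all singular maps on $X$. By (3), every orbit of $G$ has two points.

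Put $m=|X|=n-1$ and $J=\{1,\dots,m-1\}$. For each orbit $O$, fix a surjection $\pi_O:X\to J$ identifying just the two points of $O$. For each singular $s$, fix $h_s\in X\setminus Xs$. We define an automaton with states $(h,j)\in X\times J$ and inputs $s\in N$. With $O$ the orbit of $h$, put
$$Y(h,j)=\{x\in X-h:\ x\pi_O\ne j\}.$$

On input $s$, let $h'=hs$ if $s\in G$, and $h'=h_s$ otherwise. Let $O'$ be the orbit of $h'$. Define $f:J\to J$ by $x\pi_Of=xs\pi_{O'}$ for $x\ne h$. Let $j'=jf$ if $f$ is a permutation, and otherwise let $j'$ be the least point outside its image. Then $Y(h,j)s\subseteq Y(h',j')$. These sets have $m-2$ points and cover $X$. So, as in $(*)$, $N$ divides $F_{m-2}\wr Q$, where $Q$ is the transition semigroup of the automaton. It remains to prove $\#Q\le1$.

For given $O$ and $s$, at most one permutation occurs as $f$. Indeed, suppose both choices of $h\in O$ give permutations. Then either $s\in G$, or $s$ is singular and injective on both sets $X-h$, in which case it identifies the points of $O$. In both cases $s\pi_{O'}$ is constant on $O$, so the two maps $f$ agree. Call this permutation $\sigma(O,s)$, taking the identity if none occurs.

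Now simulate the automaton by four successive coordinates
$$O,\qquad(g,\rho)\in G\times\mathrm{Sym}(J),\qquad h_0,\qquad j_0,$$
where $h=h_0g\in O$ and $j=j_0\rho$. They are updated as follows.

1. $O$ is unchanged if $s\in G$, and is otherwise reset to the orbit of $h_s$.
2. $g$ is multiplied by $s$ if $s\in G$, and is otherwise unchanged. The new value of $\rho$ is $\rho'=\rho\,\sigma(O,s)$, using the old $O$.
3. $h_0$ is unchanged if $s\in G$, and is otherwise reset to $h_sg^{-1}$.
4. $j_0$ is unchanged if $f$ is a permutation, and is otherwise reset to $j'(\rho')^{-1}$.

The map applied to each coordinate depends only on $s$ and the earlier coordinates. The second level is a group and the other three are aperiodic. So $\#Q\le1$, and $\#N\le(m-3)+1=n-3$. ∎

For the remaining case we use a stronger form of (C2). Let $T_{II}$ be the least subsemigroup of $T$ that contains the idempotents and satisfies $xT_{II}y\cup yT_{II}x\subseteq T_{II}$ whenever $xyx=x$ in $T$. Under the hypotheses of (C2), we have $\#T_{II}<\#T$ ([RT2]; see [A, Proposition 2.4]).

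*Proof otherwise.* By (4ᶜ), we may assume that $\Gamma$ is not a cycle and has a block $B$ with at least four vertices. Take $h\in B$. The construction in Lemma 7, applied to $G_1(B)$ and $B-h$, gives a 2-connected graph $\Delta$ on $B-h$. Fix an edge $ab$ of $\Delta$ and an edge $cd$ of $\Delta-a$. Put $X=V-h$, $Y=X-a$ and $e=e_{ab}$, extending maps on $B-h$ to $X$ by the identity.

Let $T$ be generated by

- the group $G_1(B)$;
- the maps $e_{ab'}\pi$, where $ab'$ is an edge of $\Delta$ and $\pi\in\mathrm{Sym}(Y)$;
- the map $ee_{cd}$.

Lemma 3 with $k=2$ gives $T\subseteq M(X)$. The generators form an $\mathcal L$-chain, because $(e_{ab'}\pi)(e_{ab''}\pi')=e_{ab'}\pi\pi'$ and $(ee_{cd})e=ee_{cd}$. Also, $T$ contains $S_\Delta$, and it contains $e\tau$ for every map $\tau:Y\to Y$.

Let $K$ be the semigroup of maps $Y\to Y$ induced by elements of $T_{II}$. It contains every collapsing $\tau$ of $Y$, since $e\tau$ is idempotent. It contains a nonidentity permutation, since $S_\Delta\subseteq T_{II}$ and $G_1(\Delta)\ne1$. It is closed under conjugation by $\mathrm{Sym}(Y)$, as we see by taking $x=e\pi^{-1}$ and $y=e\pi$.

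A nontrivial normal subgroup of $\mathrm{Sym}(Y)$ is transitive. So Lemma 7 and (4ᶜ) give $\#K\ge|Y|-1=n-3$. Therefore $\#S_\Gamma\ge\#T>\#T_{II}\ge n-3$. ∎
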